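\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ch}{\operatorname{char}}

\begin{document}

\title{The weak Lefschetz property for Artinian\\
complete intersections and Wronskians of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a graded Artinian complete intersection in $r\geq4$ variables over a field of characteristic zero, and let $\Sigma$ be the sum of the degrees of three of its equations, the others being nonlinear. We prove that a general linear form maps $A_{t-1}$ injectively to $A_t$ for $2t<\Sigma$, provided that $r=4$ or that the other equations generate a radical ideal. In particular, every complete intersection of height four with a quadratic equation has the weak Lefschetz property. If all equations have the same degree and $r\geq5$, injectivity also holds for $2t=\Sigma$. This settles the remaining case, that of cubics, of Beauville's problem on the variation of hyperplane sections. In characteristic $p$, we prove that every complete intersection of height three and socle degree $s$ has the weak Lefschetz property if $p>(s+1)/2$, and that this bound is sharp.
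\end{abstract}

\section*{Introduction}

An element annihilated by a general linear form $\ell$ varies with $\ell$, and this variation restricts the degree in which it can occur. Amasaki \cite{Am} used small changes of variables to show that a Gorenstein Artinian ring $A=k[x_1,x_2,x_3]/I$ of characteristic zero has the weak Lefschetz property (WLP) when $0:_A\ell$ has two generators. His result contains the theorem of Harima, Migliore, Nagel and Watanabe \cite{HMNW} on complete intersections of height three. Behind that theorem stands the conjecture, going back to \cite{RRR}, that every Artinian complete intersection of characteristic zero has the WLP. Here we carry the variation argument from the plane to other surfaces, and to positive characteristic.

Let $A$ be a complete intersection in $r$ variables with socle degree $s$. The WLP asks that $\ell:A_{t-1}\to A_t$ be injective for $2t\leq s+1$. We obtain three results.
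\begin{enumerate}
\item[(1)] Suppose $\ch(k)=0$ and $r\geq4$. Select three equations of arbitrary degrees with sum $\Sigma$, the others being nonlinear. If $r=4$, or if the others generate a radical ideal, the map is injective for $2t<\Sigma$ (Theorem \ref{ci}). So in height four the WLP holds whenever one equation is a quadric, and whenever one is a cubic and $s$ is even (Corollary \ref{wlp}).
\item[(2)] If $\ch(k)=0$, $r\geq5$ and all equations have degree $d\geq2$, the map is injective for $t\leq 3d/2$ (Theorem \ref{equal}). Hence the hyperplane sections of every smooth cubic hypersurface of dimension at least three have maximal variation (Corollary \ref{beauville}).
\item[(3)] If $r=3$ and $\ch(k)=p>(s+1)/2$, then $A$ has the WLP. For every prime $p$ there is a counterexample with $p=(s+1)/2$ (Theorem \ref{charp} and Remark \ref{sharp}).
\end{enumerate}

The closest earlier work is that of Boij, Migliore, Mir\'o-Roig and Nagel \cite{B1,B2}. For equations of a single degree $d$ they prove injectivity for $t\leq(3d-1)/2$, improving on \cite{AR,BM}. They deduce the maximal variation property asked for by Beauville for hypersurfaces of degree at least four. Statement (1) extends their bound to unequal degrees, and (2) gains the one degree needed for cubics. In positive characteristic the WLP is now understood for monomial complete intersections (see \cite{BK,Co,KMRR}), but we know of no earlier version of \cite{HMNW} for arbitrary equations. We do not prove the conjecture in general. For large equal degrees, our range stops well short of the middle degree.

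The argument runs as follows. We write $A=S/(f_1,f_2,f_3)$ with $\dim S=3$. An element of $0:_A\ell$ gives a syzygy $c$ of the $f_i$ on the generic hyperplane section of the surface $\operatorname{Proj}S$. Certain derivations $\theta$ produce further syzygies $\theta c$, and the Wronskians $c\wedge\theta c$ are represented by forms of degree $2t+1-\Sigma$. They are an algebraic version of the second fundamental form in the proof of the Grauert--M\"ulich theorem. If they vanish, the ratios of the entries of $c$ are rational functions on the surface. On a general surface this does not by itself make $c$ lift, and we use a norm computation to bound the poles of these functions from below. For (2) the Wronskians are linear forms defining a point. We move the surface away from that point and apply the Socle Lemma of Huneke and Ulrich \cite{HU}, which is also the main tool of \cite{B2}.

Section 1 introduces the Wronskians, and Section 2 treats syzygies whose Wronskians vanish. Statement (1) is proved in Section 3, and statement (2) in Section 4. The last section deals with positive characteristic.

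\section{Differentiation along the generic linear form}

Let $k$ be an infinite field, $R=k[x_1,\dots,x_r]$ with $r\geq3$, and $\m=(x_1,\dots,x_r)$. Modules are finitely generated and graded. Extending $k$ does not change the rank of multiplication by a general linear form, and in characteristic zero it preserves reducedness. We therefore assume in all proofs that $k$ is algebraically closed.

An Artinian graded ring $A$ has the WLP if multiplication by some linear form has maximal rank in every degree. If $A$ is Gorenstein of socle degree $s$, the maps $A_{t-1}\to A_t$ and $A_{s-t}\to A_{s+1-t}$ are dual. It is then enough to prove injectivity for $2t\leq s+1$.

Take indeterminates $u=(u_1,\dots,u_{r-1})$ and put
\[
K=k(u),\qquad \ell=x_r+u_1x_1+\dots+u_{r-1}x_{r-1}.
\]
For an $R$-module $M$ write $M_K=M\otimes_kK$ and $\bar M=M_K/\ell M_K$. In particular $\bar R=K[x_1,\dots,x_{r-1}]$. In each degree, the rank of $\ell$ on $M_K$ is the rank of a general linear form on $M$. We call an element \emph{negligible} if a power of $\m$ annihilates it.

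Put $\partial_j=\partial/\partial u_j$ and
\[
\theta_{jl}=x_j\partial_l-x_l\partial_j\qquad(1\leq j,l\leq r-1).
\]
These derivations annihilate $R$ and $\ell$. Hence they act on $\bar M$, raising degrees by one. They satisfy
\begin{equation}\label{rel}
x_i\theta_{jl}-x_j\theta_{il}+x_l\theta_{ij}=0 .
\end{equation}

\begin{lem}\label{generic}
\begin{enumerate}
\item[\rm(1)] For every $R$-module $M$, the module $0:_{M_K}\ell$ has finite length. Consequently, if $M\to M'$ is injective, the kernel of $\bar M\to\bar M'$ has finite length.
\item[\rm(2)] Let $T=R/\p$ be a graded domain of dimension at least two, $L$ its fraction field, and $\LL$ the fraction field of $L[u]/(\ell)$. Then $K\subset\LL$. For every graded $T$-module $M\subset L$, the kernel of $\bar M\to\LL$ consists of negligible elements.
\item[\rm(3)] If $\ch(k)=0$, an element of $\LL$ annihilated by all the $\theta_{jl}$ lies in $L$.
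\end{enumerate}
\end{lem}

\begin{proof}
Let $j<r$. After inverting $x_j$, the form $\ell$ is a unit times a monic linear polynomial in $u_j$. So it is a nonzerodivisor on $M[u]_{x_j}$, and
\begin{equation}\label{chart}
M[u]_{x_j}/\ell M[u]_{x_j}\cong M_{x_j}[u_l:l\neq j].
\end{equation}
Since $x_1,\dots,x_{r-1},\ell$ generate $\m R_K$, this gives (1).

Irreducible polynomials of $k[u]$ stay irreducible over $L$. If $\ell$ divided a nonzero element of $k[u]$ in $L[u]$, all ratios of the nonzero $x_i$ in $T$ would therefore lie in $k$. This is impossible, since $\dim T\geq2$. Thus $K\subset\LL$. For $M\subset L$ the module \eqref{chart} is zero or embeds in $\LL$, and (2) follows.

For (3), we may assume that $x_1\neq0$ in $T$. Then $\LL=L(u_2,\dots,u_{r-1})$, and $\theta_{1l}$ acts on this field as $x_1\,\partial/\partial u_l$.
\end{proof}

Now let $S$ be a graded Cohen--Macaulay quotient of $R$ of dimension three. Let $f_1,f_2,f_3$ be a homogeneous system of parameters of $S$, of degrees $d_1\leq d_2\leq d_3$. Put
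\[
A=S/(f_1,f_2,f_3),\qquad \Sigma=d_1+d_2+d_3.
\]
The ring $\bar S$ is Cohen--Macaulay of dimension two. We consider the Koszul complex of $f_1,f_2,f_3$ over $\bar S$, with differential $\delta$ and basis elements $e_i$ of degrees $d_i$. Its homology vanishes in positions greater than one \cite[Theorem 1.6.17]{BH}.

Suppose that $\alpha\in(A_K)_{t-1}$ and $\ell\alpha=0$. Lift $\alpha$ to $S_K$ and write $\ell\alpha=\sum c_if_i$ with homogeneous $c_i$. Modulo $\ell$ we obtain a $1$-cycle $c=\sum c_ie_i$ of degree $t$, which we call a \emph{cycle attached to} $\alpha$. Since $\ell$ is a nonzerodivisor on $S_K$, we have $\alpha=0$ whenever $c$ lifts to a cycle over $S_K$. This is so in particular when $c$ is a boundary.

\begin{lem}\label{wronski}
Let $c$ be a $1$-cycle of degree $t$ over $\bar S$. There are unique elements $W_{jl}\in\bar S_{2t+1-\Sigma}$ such that
\[
c\wedge\theta_{jl}c=W_{jl}\,\delta(e_1\wedge e_2\wedge e_3),
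\]
and they satisfy
\begin{equation}\label{cocycle}
x_iW_{jl}-x_jW_{il}+x_lW_{ij}=0.
\end{equation}
All $W_{jl}$ vanish in each of the following cases:
\begin{enumerate}
\item[\rm(1)] $2t\leq\Sigma-2$;
\item[\rm(2)] $2t=\Sigma-1$, $r\geq4$ and $S_1=R_1$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\theta_{jl}f_i=0$, the element $\theta_{jl}c$ is a cycle of degree $t+1$. So $c\wedge\theta_{jl}c$ is a $2$-cycle of degree $2t+1$. The vanishing of the second and third homology gives the existence and uniqueness of $W_{jl}$, and \eqref{rel} gives \eqref{cocycle}.

In case (1) the degree of $W_{jl}$ is negative. In case (2) we have $W_{jl}\in K$. For $j\neq l$ there is a third index $i<r$, and $x_i,x_j,x_l$ are linearly independent in $\bar S_1$. Hence \eqref{cocycle} forces $W_{jl}=0$.
\end{proof}

We call the $W_{jl}$ the \emph{Wronskians} of $c$. The next statement is a case of the Socle Lemma \cite[Corollary 3.11]{HU}. We include a proof in the present notation.

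\begin{lem}\label{socle}
Suppose that $\ch(k)=0$ and that $0:_{A_K}\ell$ is nonzero in degree $t-1$. Then $\bar A$ has a nonzero socle element of degree at most $t-1$.
\end{lem}

\begin{proof}
Let $Z$ be the nonzero component of $0:_{A_K}\ell$ of least degree, and let $i\leq t-1$ be that degree. Choose $n\geq0$ maximal with $Z\subset\ell^nA_K$. Choose $b\in(A_K)_{i-n}$ with $\ell^nb\in Z\setminus\ell^{n+1}A_K$. Then $b\notin\ell A_K$. Differentiating $\ell^{n+1}b=0$ gives
\[
\ell^ny_j=0,\qquad\text{where}\quad y_j=(n+1)x_jb+\ell\,\partial_jb .
\]
If $n=0$, then $y_j=0$. If $n\geq1$, then $\ell^{n-1}y_j\in Z\subset\ell^nA_K$. Since $\ell$ is injective on the components of degree less than $i$, this implies $y_j\in\ell A_K$. In both cases $x_jb\in\ell A_K$ for all $j<r$, so $b$ gives the required element.
\end{proof}

\section{Syzygies with vanishing Wronskians}

For a graded module $M$ of dimension at most $n$, with Hilbert series $H_M(z)$, put
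\[
\mathrm e_n(M)=\lim_{z\to1}(1-z)^nH_M(z).
\]
This number is additive, and it is zero exactly when $\dim M<n$. If $n\geq2$ and $g$ is a form such that $0:_Mg$ has finite length, then
\begin{equation}\label{bezout}
\mathrm e_{n-1}(M/gM)=\deg(g)\,\mathrm e_n(M).
\end{equation}

The following lemma says that a syzygy with rational coefficients must have many poles. It is related to the familiar fact that semistability is preserved by finite pull-back, but we prove it directly.

\begin{lem}\label{norm}
Let $T$ be a graded domain of dimension three which is a quotient of $R$, and let $L$ be its fraction field. Let $f_1,f_2,f_3$ be a homogeneous system of parameters of $T$, of degrees $d_1\leq d_2\leq d_3$. Suppose that $\rho_1,\rho_2\in L$ are quotients of homogeneous elements satisfying
\[
\rho_1f_1+\rho_2f_2+f_3=0.
\]
Put $\af=\{g\in T\mid g\rho_1,\,g\rho_2\in T\}$. Then $\mathrm e_2(T/\af)\geq d_1\,\mathrm e_3(T)$.
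\end{lem}

\begin{proof}
The ring $T$ is finite over the weighted polynomial ring $P=k[f_1,f_2,f_3]$. Let $\nu$ be its rank. The ideal $\af$ is homogeneous and nonzero, so $T/\af$ is a graded torsion $P$-module. Put
\[
\Delta=\prod_{\pi}\pi^{\,\operatorname{length}(T/\af)_{(\pi)}},
\]
where $(\pi)$ runs over the primes of height one of $P$. Taking a graded prime filtration of $T/\af$, we find
\begin{equation}\label{mult}
\mathrm e_3(T)=\frac{\nu}{d_1d_2d_3},\qquad
\mathrm e_2(T/\af)=\frac{\deg\Delta}{d_1d_2d_3}.
\end{equation}

Regard $\rho_1,\rho_2$ as endomorphisms of the $\nu$-dimensional vector space $L$ over the fraction field of $P$. Consider the binary form of degree $\nu$
\[
\Psi(X,Y)=\Delta\cdot\det(X\rho_1+Y\rho_2).
\]
For each $\pi$, the modules $\af_{(\pi)}\subset T_{(\pi)}$ are free of rank $\nu$ over the discrete valuation ring $P_{(\pi)}$. The determinant of this inclusion is $\Delta$, up to a unit. Both $\rho_1$ and $\rho_2$ map $\af_{(\pi)}$ into $T_{(\pi)}$. Hence $\Psi$ is, up to a unit, the determinant of a matrix with entries in $P_{(\pi)}[X,Y]$. As this holds for every $\pi$, the coefficients of $\Psi$ lie in $P$.

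Substituting $X=f_1$ and $Y=f_2$, we get
\[
(-f_3)^\nu\Delta=\Psi(f_1,f_2)\in(f_1,f_2)^\nu P.
\]
Since $f_1,f_2,f_3$ are the variables of $P$, it follows that $\Delta\in(f_1,f_2)^\nu P$. Thus $\deg\Delta\geq\nu d_1$, and \eqref{mult} finishes the proof.
\end{proof}

\begin{prop}\label{descent}
With the notation of Section 1, suppose that $\ch(k)=0$ and that $S$ is reduced. Let $c$ be a $1$-cycle over $\bar S$ of degree $t<d_1+d_3$, all of whose Wronskians vanish. Then $c$ is a boundary.
\end{prop}

\begin{proof}
Write $c=\sum c_ie_i$. Let $\p$ be a minimal prime of $S$ and $T=S/\p$. Define $L$ and $\LL$ as in Lemma \ref{generic}. We first show that $c_3$ maps to zero in $\LL$.

Suppose it does not, and put $\rho_i=c_i/c_3\in\LL$ for $i=1,2$. The hypothesis gives $c_3\theta_{jl}c_i=c_i\theta_{jl}c_3$. Therefore $\rho_i\in L$ by Lemma \ref{generic}(3). Each $\rho_i$ is an eigenvector for the action of $k^*$ which rescales the $x_j$, so it is a quotient of homogeneous elements. Moreover $\rho_1f_1+\rho_2f_2+f_3=0$.

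Let $\af$ be as in Lemma \ref{norm}, and put $M=T+T\rho_1+T\rho_2$. The map
\[
T/\af\longrightarrow M/T\oplus M/T,\qquad g\longmapsto(g\rho_1,g\rho_2),
\]
is injective. After tensoring with $K$ and reducing modulo $\ell$, its kernel has finite length by Lemma \ref{generic}(1). The image of $c_3$ under the reduced map is represented by the two elements $c_3\rho_i-c_i$ of $\bar M$. These map to zero in $\LL$, so they are negligible by Lemma \ref{generic}(2). It follows that $c_3$ is negligible in $\bar T/\af\bar T$.

On the other hand, $0:_{\bar T}c_3$ has finite length, again by Lemma \ref{generic}(2). Applying \eqref{bezout} to $\ell$ and to $c_3$, we obtain
\[
\mathrm e_2(T/\af)=\mathrm e_1(\bar T/\af\bar T)
\leq\mathrm e_1(\bar T/c_3\bar T)=(t-d_3)\,\mathrm e_3(T).
\]
Lemma \ref{norm} now gives $t\geq d_1+d_3$, a contradiction.

Thus $c_3$ is negligible in $\overline{S/\p}$ for every minimal prime $\p$. Since $S$ embeds in $\bigoplus_\p S/\p$, Lemma \ref{generic}(1) shows that $c_3$ is negligible in $\bar S$. This ring has positive depth, so $c_3=0$.

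Finally, $S/(f_1,f_2)$ is Cohen--Macaulay of dimension one, so $f_1,f_2,\ell$ is a regular sequence on $S_K$. Hence $f_1,f_2$ is a regular sequence on $\bar S$, and $c$ is a multiple of $\delta(e_1\wedge e_2)$.
\end{proof}

\section{Equations of arbitrary degrees}

In this section $\ch(k)=0$.

\begin{thm}\label{cm}
Let $S$ be a reduced standard graded Cohen--Macaulay $k$-algebra of dimension three. Let $A$ be its quotient by a homogeneous system of parameters whose degrees have sum $\Sigma$. Then a general linear form maps $A_{t-1}$ injectively to $A_t$ for $2t\leq\Sigma-2$. If $\dim_kS_1\geq4$, the same holds for $2t=\Sigma-1$.
\end{thm}

\begin{proof}
Present $S$ as a quotient of $R$ with $S_1=R_1$. Let $c$ be a cycle attached to an element of $(A_K)_{t-1}$ annihilated by $\ell$. Its Wronskians vanish by Lemma \ref{wronski}. Since $2t<\Sigma<2(d_1+d_3)$, it is a boundary by Proposition \ref{descent}.
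\end{proof}

For complete intersections we can weaken the reducedness assumption.

\begin{thm}\label{ci}
Let $r\geq4$, and let $A=R/(g_1,\dots,g_{r-3},f_1,f_2,f_3)$ be an Artinian complete intersection with $\deg g_j\geq2$ for all $j$. Put $\Sigma=\deg f_1+\deg f_2+\deg f_3$. Assume the following condition.
\begin{enumerate}
\item[$(*)$] Each $g_j$ can be written as a product of one or more forms of positive degree, so that every choice of one factor from each $g_j$ generates a radical ideal.
\end{enumerate}
Then a general linear form maps $A_{t-1}$ injectively to $A_t$ for $2t<\Sigma$.

Condition $(*)$ holds if $(g_1,\dots,g_{r-3})$ is radical, and it always holds if $r=4$.
\end{thm}

\begin{proof}
For the last assertion, use the trivial factorizations in the first case and the factorization of $g_1$ into irreducible forms in the second.

If one member of a regular sequence is a product $hh'$, there is an exact sequence
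\[
0\longrightarrow\bigl(R/(h',\dots)\bigr)(-\deg h)\xrightarrow{\ h\ }R/(hh',\dots)\longrightarrow R/(h,\dots)\longrightarrow0 .
\]
Apply this repeatedly to the $g_j$. We obtain a surjection $A\to A'$ whose kernel $J$ has a filtration with quotients of the form $A''(-n)$, where $n\geq1$. Here $A'=S'/(f_1,f_2,f_3)$ and $A''=S''/(f_1,f_2,f_3)$, and the reduced rings $S'$ and $S''$ are defined by choices of factors as in $(*)$.

Suppose that $\alpha\in(A_K)_{t-1}$, $\ell\alpha=0$ and $2t<\Sigma$. Put $S=R/(g_1,\dots,g_{r-3})$, and let $c$ be a cycle over $\bar S$ attached to $\alpha$. As $S_1=R_1$, its Wronskians vanish by Lemma \ref{wronski}, which does not require $S$ to be reduced.

The image of $c$ over $\bar S'$ then has vanishing Wronskians too. It is a boundary by Proposition \ref{descent}, so $\alpha$ maps to zero in $A'_K$. Thus $\alpha\in J_K$.

For each quotient $A''(-n)$ of the filtration we have $2(t-n)\leq\Sigma-2$. By Theorem \ref{cm}, multiplication by $\ell$ is injective on $A''_K(-n)$ in degree $t-1$. It is therefore injective on $(J_K)_{t-1}$, and $\alpha=0$.
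\end{proof}

\begin{cor}\label{wlp}
The following rings have the WLP.
\begin{enumerate}
\item[\rm(1)] Every Artinian complete intersection of type $(2,a,b,c)$ in four variables.
\item[\rm(2)] Every Artinian complete intersection of type $(3,a,b,c)$ in four variables with $a+b+c$ odd.
\item[\rm(3)] Every quotient of a reduced standard graded Gorenstein ring of dimension three with $h$-vector $(1,h,1)$, $h\geq1$, by a homogeneous system of parameters of odd degree sum.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Sigma$ be $a+b+c$ in (1) and (2), and the degree sum in (3). In case (1) the socle degree is $s=\Sigma-2$. In the other cases it is the even number $s=\Sigma-1$. In every case $2t\leq s+1$ implies $2t<\Sigma$. Now apply Theorems \ref{ci} and \ref{cm}.
\end{proof}

Theorem \ref{ci} also gives information on powers of a linear form in height three.

\begin{cor}\label{powers}
Let $A$ be an Artinian complete intersection in three variables of type $(d_1,d_2,d_3)$, with $2\leq d_1\leq d_2\leq d_3$. For a general linear form $\lambda$ and $n\geq1$, the map $\lambda^n:A_i\to A_{i+n}$ is injective whenever $2i+n<d_2+d_3$.
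\end{cor}

\begin{proof}
Apply Theorem \ref{ci} to $A[w]/(w^n)$, taking for $g_1$ the equation of degree $d_1$. After rescaling $w$, a general linear form is $\lambda+w$, and it is injective in degree $i+n-1$. If $\alpha\in A_i$ and $\lambda^n\alpha=0$, then $\lambda+w$ annihilates
\[
\alpha\sum_{j=0}^{n-1}(-\lambda)^jw^{n-1-j}.
\]
This element therefore vanishes, and so does its coefficient $\alpha$ of $w^{n-1}$.
\end{proof}

\section{The case of equal degrees}

In this section $\ch(k)=0$, and $I\subset R$ is generated by a regular sequence of $r$ forms of the same degree $d\geq2$. Put $A=R/I$ and $V=I_d$.

A linearly independent triple $\xi=(\xi_1,\xi_2,\xi_3)$ in $V^*$ determines a three-dimensional complete intersection
\[
S^\xi=R/(\ker\xi_1\cap\ker\xi_2\cap\ker\xi_3).
\]
Choosing $f_1,f_2,f_3\in V$ dual to $\xi$, we have $A=S^\xi/(f_1,f_2,f_3)$. For general $\xi$ the ring $S^\xi$ is reduced, by Bertini's theorem. So Theorem \ref{cm} gives injectivity for $2t<3d$ when $r\geq4$, which is the result of \cite{B1,B2}. We now study the degree $2t=3d$.

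Assume that $r\geq5$, $2t=3d$, and that $\alpha\in(A_K)_{t-1}$ is a nonzero element with $\ell\alpha=0$. Let $K'$ be an algebraic closure of $K$. Let $H=(K')^{r-1}$ be the hyperplane $\ell=0$, with coordinates $x_1,\dots,x_{r-1}$. Evaluation of forms defines a map
\[
\varphi:H\longrightarrow V^*\otimes_kK',
\]
which is homogeneous of degree $d$ and vanishes only at the origin. A point $x\in H$ satisfies the equations of $S^\xi$ if and only if $\varphi(x)$ lies in the span $\langle\xi_1,\xi_2,\xi_3\rangle$.

\begin{lem}\label{point}
There is a triple $\xi$ for which the Wronskians of a cycle attached to $\alpha$ over $\bar S^\xi$ span the space of linear forms vanishing at a point $Q\in\mathbf P^{r-2}(K)$ not lying on the curve $\operatorname{Proj}\bar S^\xi$.
\end{lem}

\begin{proof}
Writing $\ell\alpha$ in terms of a basis of $V$, we get a $1$-cycle $c$ of degree $t$ in the Koszul complex $\bigwedge V\otimes\bar R$. The homology of this complex vanishes in positions greater than one. Hence
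\[
c\wedge\theta_{jl}c=\delta\Omega_{jl}\qquad\text{with}\quad\Omega_{jl}\in\textstyle\bigwedge^3V\otimes\bar R_1 .
\]
For each $\xi$, this complex maps onto the Koszul complex of $f_1,f_2,f_3$ over $\bar S^\xi$. The image of $c$ is a cycle attached to $\alpha$, and its Wronskians are the linear forms
\[
W^\xi_{jl}=\langle\xi_1\wedge\xi_2\wedge\xi_3,\ \Omega_{jl}\rangle.
\]

By \eqref{cocycle}, the $W^\xi_{jl}$ form a $2$-cocycle in the Koszul cochain complex of $x_1,\dots,x_{r-1}$ over $\bar S^\xi$. By self-duality of the Koszul complex, its class is an element of degree $r-2$ in $\operatorname{Tor}^{\bar R}_{r-3}(K,\bar S^\xi)$. This module is concentrated in degree $(r-3)d$, and $(r-3)d\neq r-2$. The cocycle is therefore a coboundary:
\[
W^\xi_{jl}=x_j\omega_l(\xi)-x_l\omega_j(\xi)
\]
for a unique vector $\omega(\xi)\in K^{r-1}$. By uniqueness, $\omega$ is an alternating trilinear function of $\xi$, and we extend it to $V^*\otimes K'$. It is not identically zero. Otherwise Proposition \ref{descent}, applied to a reduced $S^\xi$, would give $\alpha=0$, because $t<2d$.

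When $\omega(\xi)\neq0$, the $W^\xi_{jl}$ span the linear forms vanishing at $\omega(\xi)$. It thus suffices to find $\xi$ with $\varphi(\omega(\xi))\notin\langle\xi_1,\xi_2,\xi_3\rangle$. Suppose there is none. Since $k$ is infinite, we then have the polynomial identity
\begin{equation}\label{ident}
\varphi(\omega(\xi))\wedge\xi_1\wedge\xi_2\wedge\xi_3=0
\end{equation}
over $K'$.

Fix independent $\xi_1,\xi_2\in V^*$, and put $U=(V^*\otimes K')/\langle\xi_1,\xi_2\rangle$. This space has dimension $r-2$. Let $\psi:H\to U$ be induced by $\varphi$, and let $\mu:U\to H$ be the linear map $\mu(v)=\omega(\xi_1,\xi_2,v)$. The set $\psi^{-1}(0)$ has dimension one, since it is cut out by $\ell$ and a regular sequence of $r-2$ forms defined over $k$. By \eqref{ident},
\[
\psi(\mu(v))=g(v)\,v
\]
for a form $g$ of degree $d-1\geq1$ on $U$.

Suppose that $g\neq0$. If $\mu(v_0)=0$, then $g(v+v_0)(v+v_0)=g(v)v$ for all $v$, which forces $v_0=0$. So $\mu$ embeds the hypersurface $g=0$, of dimension $r-3\geq2$, into $\psi^{-1}(0)$. This is impossible. Hence $g=0$.

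We have shown that $\varphi(\omega(\xi))\in\langle\xi_1,\xi_2\rangle$ for every independent triple $\xi$ in $V^*$. As $\omega$ is alternating, this vector also lies in $\langle\xi_1,\xi_3\rangle$ and $\langle\xi_2,\xi_3\rangle$. It is therefore zero. Then $\omega(\xi)=0$ for all $\xi$, a contradiction.
\end{proof}

\begin{thm}\label{equal}
Let $\ch(k)=0$ and $r\geq5$. Let $A$ be the quotient of $R$ by a regular sequence of $r$ forms of degree $d\geq2$. Then a general linear form maps $A_{t-1}$ injectively to $A_t$ for all $t\leq3d/2$.
\end{thm}

\begin{proof}
Only the case $2t=3d$ remains, so $d$ is even. Complete intersections of five quadrics in five variables have the WLP by \cite[Theorem 1]{AR}. We may thus assume $(r,d)\neq(5,2)$. Then
\[
\sigma:=(r-3)(d-1)\geq d+1\geq3 .
\]

Suppose that a nonzero $\alpha$ as above exists, and take $\xi$ and $Q$ from Lemma \ref{point}. Write $S=S^\xi$ and $C=\operatorname{Proj}\bar S$. Let $c$ be the cycle attached to $\alpha$, and let $\cE$ be the kernel of
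\[
(f_1,f_2,f_3):\cO_C(-d)^3\longrightarrow\cO_C .
\]
This is a vector bundle of rank two, and $\delta(e_1\wedge e_2\wedge e_3)$ trivializes $\bigwedge^2(\cE(t))$. Since $\bar S$ has depth two, $H^0_*(\cO_C)=\bar S$. Hence $\bar A$ is a submodule of $H^1_*(\cE)$.

The Wronskians of $c$ have no common zero on $C$. So $c$ is a nowhere vanishing section of $\cE(t)$, and there is an exact sequence
\[
0\longrightarrow\cO_C\xrightarrow{\ c\ }\cE(t)\xrightarrow{\ c\wedge\ }\cO_C\longrightarrow0 .
\]
Put $N=H^1_*(\cO_C)$, and let $\eta\in N_0$ be the class of this extension. We obtain an exact sequence
\begin{equation}\label{long}
H^0_*(\cE(t))\longrightarrow\bar S\xrightarrow{\ \eta\ }N\longrightarrow H^1_*(\cE(t))\longrightarrow N .
\end{equation}
The first map sends $\theta_{jl}c$ to $W_{jl}$. Hence $\eta$ is annihilated by the ideal $I_Q$ of the point $Q$.

The canonical module of $\bar S$ is $\bar S(\sigma-2)$. So $N$ is the graded dual of this module, with $N_j=(\bar S_{\sigma-2-j})^*$. The socle of $N$ is $N_{\sigma-2}$, and $\sigma-2\geq1$.

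By Lemma \ref{socle}, the module $H^1_*(\cE(t))$ has a nonzero socle element in some degree $j\leq-1$. Its image under the last map of \eqref{long} is a socle element of $N$ of negative degree, and so is zero. It therefore comes from a nonzero element $y\in N_j$ with $\m y\subset\bar S\eta$.

The element $y$ is not in the socle of $N$, and $\bar S\eta$ vanishes in negative degrees. It follows that $j=-1$, that $\eta\neq0$, and that $\bar S_1y=K\eta$. The linear forms annihilating $y$ thus form a subspace of codimension one. They generate the ideal $I_{Q'}$ of a point $Q'$.

Now $\eta$ is a multiple of $y$, so it is annihilated by $I_{Q'}$ as well as by $I_Q$. As $\eta$ is not in the socle of $N$, we must have $Q'=Q$. Hence $y$ is a nonzero linear functional on $(\bar S/I_Q\bar S)_{\sigma-1}$.

But $Q\notin C$, so some equation of $C$, of degree $d$, does not vanish at $Q$. Then $\bar S/I_Q\bar S$ is zero in all degrees at least $d$. Since $\sigma-1\geq d$, this is a contradiction.
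\end{proof}

Let $X\subset\mathbf P^n_{\mathbf C}$ be a smooth hypersurface of degree $e\geq3$, where $n\geq3$, and where $e\geq4$ if $n=3$. Beauville proved that the hyperplane sections of $X$ have maximal variation if and only if, in the Jacobian ring $A$ of $X$, a general linear form induces a map $A_{e-1}\to A_e$ of maximal rank. (See the introduction of \cite{B2} for this criterion.) It is verified in \cite{B2} for $e\geq4$. For $e=3$, that paper lists as known the case $n=4$ and the case of general $X$.

\begin{cor}\label{beauville}
For every $n\geq4$, the hyperplane sections of every smooth cubic hypersurface in $\mathbf P^n_{\mathbf C}$ have maximal variation. Thus every hypersurface $X$ as above has this property.
\end{cor}

\begin{proof}
The Jacobian ring of a smooth cubic is a complete intersection of $n+1\geq5$ quadrics. Apply Theorem \ref{equal} with $d=2$ and $t=3$. For $e\geq4$ the assertion follows from \cite{B2}, or from Theorem \ref{cm}, since $2e<3(e-1)$.
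\end{proof}

\section{Height three in positive characteristic}

In this section $r=3$ and $\ch(k)=p>0$. An element annihilated by the $\theta_{jl}$ may now depend on the $u_j$ through their $p$-th powers. This is the source of the known failure of the Grauert--M\"ulich theorem in characteristic $p$ (see \cite{Ei,BK}). We show that it causes no harm in degrees less than $p$.

Put
\[
B=R[u_1,u_2]/(\ell)=k[u_1,u_2][x_1,x_2],\qquad\Lambda=k[u_1^p,u_2^p],\qquad\theta=\theta_{12},
\]
and grade $B$ by the degree in $x_1,x_2$. The image of $x_3$ in $B$ is $-(u_1x_1+u_2x_2)$.

\begin{lem}\label{constants}
For $0\leq n<p$, the natural map
\[
\Lambda[x_1,x_2,x_3]_n\longrightarrow\{g\in B_n\mid\theta g=0\}
\]
is bijective.
\end{lem}

\begin{proof}
Suppose that $\sum_{j=0}^ih_jx_3^j$ maps to zero, where $h_j\in\Lambda[x_1,x_2]$ and $i<p$. Applying $\partial_1^i$ in $B$ gives $i!\,(-x_1)^ih_i=0$, so $h_i=0$. This proves injectivity.

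We prove surjectivity by induction on $n$. Write $g=\sum_{j=0}^ng_jx_1^{n-j}x_2^j$ with $g_j\in k[u_1,u_2]$. The equation $\theta g=0$ means
\[
\partial_2g_0=0,\qquad\partial_1g_j=\partial_2g_{j+1}\quad(0\leq j<n),\qquad\partial_1g_n=0 .
\]
Hence $g_0\in k[u_1,u_2^p]=\bigoplus_{j<p}\Lambda u_1^j$ and $\partial_1^{n+1}g_0=\partial_1\partial_2^ng_n=0$. It follows that $g_0=\sum_{j=0}^n\lambda_ju_1^j$ with $\lambda_j\in\Lambda$. The difference
\[
g-\sum_{j=0}^n\lambda_j(u_1x_1+u_2x_2)^jx_1^{n-j}
\]
is zero if $n=0$. Otherwise it equals $x_2g'$ with $g'\in B_{n-1}$ and $\theta g'=0$, and the induction hypothesis applies to $g'$.
\end{proof}

\begin{thm}\label{charp}
Let $k$ be an infinite field of characteristic $p>0$, and let $A=k[x_1,x_2,x_3]/(f_1,f_2,f_3)$ be an Artinian complete intersection of socle degree $s$. A general linear form maps $A_{t-1}$ injectively to $A_t$ whenever $t<p$ and $2t\leq s+1$. In particular, $A$ has the WLP if $p>(s+1)/2$.
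\end{thm}

\begin{proof}
We use the notation of Section 1 with $S=R$, so that $s+1=\Sigma-2$. It is enough to show that every nonzero $1$-cycle $c$ of degree $t$ over $\bar R$ lifts to a cycle over $R_K$.

Write $c=gb$, where $g\in\bar R$ is a form and $b=\sum b_ie_i$ has entries in $B$ with no common factor. Then $b$ is a cycle of degree $t'\leq t$. Lemma \ref{wronski} gives $b\wedge\theta b=0$. Since $B$ is factorial and the $b_i$ have no common factor, $\theta b=\mu b$ with $\mu\in B$. The derivation $\theta$ lowers the total degree in $u_1,u_2$, so $\mu=0$.

Thus $\theta b_i=0$ for each $i$. By Lemma \ref{constants}, the $b_i$ lift to forms $\tilde b_i\in\Lambda[x_1,x_2,x_3]$. The form $\sum\tilde b_if_i$ has degree $t'<p$ and maps to zero in $B$. It is zero by the injectivity in the same lemma. Hence $g\sum\tilde b_ie_i$ is a cycle over $R_K$ which lifts $c$.
\end{proof}

\begin{rem}\label{sharp}
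The bound on $p$ cannot be improved. For any prime $p$, choose integers $2\leq d_i\leq p$ with $d_1+d_2+d_3=2p+2$, and put
\[
A=k[x_1,x_2,x_3]/(x_1^{d_1},x_2^{d_2},x_3^{d_3}).
\]
Then $s=2p-1$, so $p=(s+1)/2$. The $p$-th power of every linear form is zero in $A$. Hence no linear form is injective on all of $A_0,\dots,A_{p-1}$. As $\dim A_0\leq\dots\leq\dim A_p$, the WLP fails.
\end{rem}

\begin{rem}
For $p>(s+1)/2$, Theorem \ref{charp} gives
\[
\dim_K\bar A_t=\max\{0,\ \dim_kA_t-\dim_kA_{t-1}\}\qquad\text{for all }t,
\]
as in characteristic zero. This is the information from which the basic sequence of a complete intersection of height three is computed in \cite[Section 6]{Am}.
\end{rem}

\end{document}
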